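\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title[Euler's constant and $q$-logarithms in every base]
{Euler's constant, $q$-logarithms, and\\ optimal linear forms in every base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11Y60; Secondary 11J72, 11C08, 31A15, 33C45}
\keywords{Euler's constant, $q$-logarithm, irrationality, Jacobi weight,
polynomials with integer coefficients}

\begin{document}

\begin{abstract}
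Sondow and Zudilin derived from Ramanujan's base $q$ integral
irrationality tests for Euler's constant $\gamma$ in the bases $q=2$
and $q=3$. We prove such tests, with a smaller threshold, in every
integer base $q\ge2$, and give versions that are necessary as well as
sufficient. We also determine the exact exponential rate of the
smallest integer linear forms that this integral yields with a
non-negative integrand, and the best error term in the accompanying
asymptotic formulas for $\gamma$. The proofs combine two extremal
problems for Jacobi weights with a rounding procedure that preserves
positivity.
\end{abstract}

\maketitle

It is not known whether Euler's constant
\[
\gamma=\lim_{n\to\infty}(H_n-\log n),\qquad H_n=1+\frac12+\dots+\frac1n,
\]
is irrational; see the survey \cite{La}, and \cite{Ka} for recent
rational approximations. There are, however, criteria. Sondow \cite{So}
built small $\Z$-linear forms in $1$, $\gamma$ and logarithms of
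integers. He showed that $\gamma$ is rational exactly when the
logarithmic parts have prescribed, exponentially small fractional parts.
Variants were found in \cite{HP1} and \cite{Pr}. The forms of \cite{So}
and \cite{Pr} with denominator $d_N=\operatorname{lcm}(1,\dots,N)$ have
size $(e/4)^{N+o(N)}$.

Sondow and Zudilin \cite{SZ} worked instead with the $q$-logarithm
\[
\ln_q(1+z)=\sum_{\nu=1}^\infty\frac z{q^\nu+z},\qquad z\ge0,
\]
which equals $\sum_{\nu\ge1}(-1)^{\nu-1}z^\nu/(q^\nu-1)$ for $z<q$.
Put $N=q^n$. Using the values at $z=j/N$, $0<j<N$, they obtained forms of
size $e^{-\omega N+o(N)}$, where
\begin{equation}\label{old}
\omega=\log\tfrac{27}4-1=0.909\ldots\quad(q=2),\qquad
\omega=\log\tfrac{256}{27}-1=1.249\ldots\quad(q=3).
\end{equation}
These give a rationality criterion and an irrationality test in the two
bases \cite[Theorems 2, 3, 7, 8]{SZ}. For $q>3$ the families considered
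there either bring in new constants or are too large
\cite[Lemmas 13, 14]{SZ}, and only an asymptotic formula for $\gamma$
is obtained. We know of no later treatment of this case.

We show that the restriction on the base can be removed and the exponent
made optimal. Allow the values $\ln_q(1+j/N)$ with $0<j<\alpha N$.
Theorem~\ref{main} finds the best possible exponent $\Omega(q,\alpha)$
for every $q\ge2$ when $\alpha\le1$, and in the whole range
$\alpha\le q$ when $q\ge76$. In particular
\[
\Omega(2,1)\approx1.805,\qquad\Omega(3,1)\approx2.03,\qquad
\Omega(q,1)>\tfrac32\quad\text{for all }q\ge2.
\]
This yields a criterion and a test in every base (Theorem~\ref{crit}).
The tests of \cite{SZ} are sufficient conditions; in
Theorem~\ref{conv} we obtain tests that are also necessary.
Theorem~\ref{comp} gives the best asymptotic formulas for all $q$ and
$\alpha$. None of this decides whether $\gamma$ is irrational.

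\tableofcontents

\section{Linear forms from Ramanujan's integral}

Throughout, $q\ge2$ is an integer, $N=q^n$ and $y=1-x$. The symbols $o$
and $O$ refer to $n\to\infty$, with $q$ and the real parameters fixed.
We use the Prime Number Theorem freely, for instance as
$d_N=e^{N+o(N)}$. Put
\[
F(x)=1+x+\dots+x^{q-1},\qquad G(x)=(q-1)+(q-2)x+\dots+x^{q-2},
\]
\[
K(x)=\frac q{1-x^q}-\frac1{1-x}=\frac{G(x)}{F(x)}=q-1-\frac{xF'(x)}{F(x)}.
\]
The letter $\xi$ runs over the roots of $F$, and $\zeta=e^{2\pi i/q}$.
Note that $G(\xi)=q/(1-\xi)$. We study the integrals
\begin{equation}\label{I}
I_n(R)=\int_0^1R(x)\sum_{\nu>n}x^{q^\nu-1}\,dx,\qquad
R(x)=CK(x)+a(x),\quad a(x)=\sum_ja_jx^j,
\end{equation}
where $C$ is a constant and $a$ is a real polynomial. Ramanujan's formula
(see \cite{BB}) is $I_0(K)=\gamma$. The integrands of \cite{SZ} are
$R=KP$, where the damping polynomial $P$ is congruent to a constant
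modulo $F$. The following lemma is their computation in general form.

\begin{lemma}\label{form}
We have $I_n(R)=C\gamma+L-A$, where
\[
L=Cn\log q+\sum_{j\ge1}\frac{a_j}j\ln_q\Bigl(1+\frac jN\Bigr),\qquad
A=CH_{N-1}-\frac{a_0}{(q-1)N}.
\]
\end{lemma}

\begin{proof}
Let $J(t)=\int_0^1K(x)x^{qt-1}dx$ for integers $t\ge1$. Since
$(1-x^q)K=q-F$, we have $J(t)-J(t+1)=1/t-\sum_{i=0}^{q-1}1/(qt+i)$.
Also $J(t)\to0$, so $J(t)=H_{qt-1}-H_{t-1}-\log q$. Summing over
$t=q^n,q^{n+1},\dots$ gives $I_n(K)=\gamma+n\log q-H_{N-1}$. Finally,
$I_n(x^j)=\sum_{\nu>n}1/(q^\nu+j)$ equals $j^{-1}\ln_q(1+j/N)$ if
$j\ge1$, and $1/((q-1)N)$ if $j=0$.
\end{proof}

\begin{definition}
Fix $\alpha>0$. The integrand $R$ in \eqref{I} is \emph{admissible} if
$\deg a<\alpha N$, $C\ne0$, $R\ge0$ on $[0,1]$, and the numbers
$C$, $A$, $a_0$, $a_j/j$ $(j\ge1)$ are integers. Let $E_n(q,\alpha)$ be
the infimum of $I_n(R)$ over all admissible $R$.
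\end{definition}

For admissible $R$, the integral is a positive $\Z$-linear form in $1$,
$\gamma$, $\log q$ and $q$-logarithms. The forms behind \eqref{old} are
admissible with $\alpha=1$. Some condition like positivity is needed:
without it, Dirichlet's box principle gives arbitrarily small forms that
carry no information.

For a polynomial $\Pi$, write
$\|\Pi\|=\max_{0\le x\le1}x^{qN}|\Pi(x)|$.

\begin{lemma}\label{norms}
If $\deg\Pi=O(N)$, then the quantities
\[
\|\Pi\|,\qquad\int_0^1x^{qN}|\Pi|\,dx,\qquad
\Bigl(\int_0^1x^{2qN}\Pi^2\,dx\Bigr)^{1/2},\qquad I_n(|\Pi|/F)
\]
agree up to factors $N^{O(1)}$.
\end{lemma}

\begin{proof}
Let $p=x^{qN}\Pi$ have degree $d$. Expansion in Legendre polynomials
gives $\max|p|\le(d+1)^2\int_0^1|p|$, which settles the first three.
Since $1\le F\le q$ on $[0,1]$, we have
$I_n(|\Pi|/F)\ge q^{-1}\int_0^1|p|$. Markov's inequality gives
$|p(x)/x|\le2d^2\|\Pi\|$, and $\sum_{\nu>n}1/(q^\nu-qN+1)\le2$. Hence
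$I_n(|\Pi|/F)\le4d^2\|\Pi\|$.
\end{proof}

The arithmetic of the problem lies in the expansion at $x=1$. Define
\[
\kappa=\prod_{p\mid q}p^{1/(p-1)},\qquad
\kappa_m=\prod_{p\mid q}p^{\lceil m/(p-1)\rceil},\qquad
s_j=\sum_\xi(1-\xi)^{-j},
\]
with products over primes. Then $F'/F=\sum_{j\ge1}s_jy^{j-1}$, and
$s_1=(q-1)/2$, $s_1-s_2=(q^2-1)/12$. The number $1-\xi$ is a unit unless
$\xi$ has prime power order $p^i$, in which case $(1-\xi)^{p-1}$ divides
$p$. Therefore
\begin{equation}\label{kap}
\kappa_m(1-\xi)^{-j}\ \text{is an algebraic integer for }0\le j\le m.
\end{equation}
For a prime $p\nmid q$ the $s_j$ are $p$-integral, and
\begin{equation}\label{frob}
s_{pj}\equiv s_j^p\equiv s_j\pmod p.
\end{equation}
Put $B=R(0)=C(q-1)+a_0$ and $w(x)=(a(x)-a_0)/x$. Then
\begin{equation}\label{exp}
\frac{R(x)}x=\frac Bx-C\frac{F'(x)}{F(x)}+w(x)
=w(x)-\sum_{j\ge1}(Cs_j-B)y^{j-1}.
\end{equation}
The condition that all $a_j/j$ are integers says that $w$ has a primitive
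in $\Z[x]=\Z[y]$. So it is equivalent to the following one:
\begin{equation}\label{lat}
\text{for every $j\ge1$, the coefficient of $y^{j-1}$ in $w$ lies in $j\Z$.}
\end{equation}

\begin{lemma}\label{Cbig}
If an admissible $R$ vanishes to order $k$ at $x=1$, then
\[
\log|C|\ge k\log\kappa+\max(N,k/2)-o(N),
\]
uniformly in $R$.
\end{lemma}

\begin{proof}
The polynomial $FR=CG+Fa$ is divisible by $y^k$ in $\Z[x]$. Let $p\mid q$
and evaluate at a root $\xi$ of order $p$. Then $(1-\xi)^{k+1}$ divides
$Cq$ in $\Z[\xi]$, so $v_p(C)\ge k/(p-1)-O(1)$. This accounts for
$k\log\kappa$. It remains to consider primes not dividing $q$.

We have $(q-1)NCH_{N-1}\in\Z$. Fix $J$ and let $N/J<p<N$ with $n$ large.
Then $H_{N-1}-H_i/p$ is $p$-integral, where
$i=\lfloor(N-1)/p\rfloor<J$, and $H_i$ is a $p$-adic unit. Hence
$p\mid C$. As $J$ is arbitrary, these primes contribute $N-o(N)$.

By \eqref{exp} and \eqref{lat}, $Cs_j-B\in j\Z$ for $j\le k$. Let
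$3<p\le k/2$ and $p\nmid q(q^2-1)$. Taking $j=p,2p$ and using
\eqref{frob}, we get $Cs_1\equiv B\equiv Cs_2\pmod p$, so $p\mid C$.
These primes contribute $k/2-o(N)$.
\end{proof}

\section{Two extremal problems}

How small can $\|\Pi\|$ be, given either the first non-zero Taylor
coefficient of $\Pi$ at $1$ or the values of $\Pi$ at the roots of $F$?
Both questions belong to the classical theory of Jacobi weights and
incomplete polynomials \cite{LSV,MSV,ST}. We prove the versions we need.
Polynomials of Legendre type were already used to approximate $\gamma$
by ordinary logarithms in \cite{Pr,HP2}.

Let $\lambda(t)=t\log t$, with $\lambda(0)=0$, and
$b(s,t)=\lambda(s)-\lambda(t)-\lambda(s-t)$. For $0\le\mu\le\alpha$ put
\begin{equation}\label{f}
f(\mu)=b\Bigl(\frac{\alpha+\mu}2,\mu\Bigr)
+b\Bigl(q+\frac{\alpha+\mu}2,\mu\Bigr).
\end{equation}
This function is continuous, and differentiating twice shows that it is
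concave.

\begin{lemma}\label{jac}
\textup{(a)} Let $D=\alpha N+O(1)$ be an integer, $D\le\alpha N$. For
$0\le k\le D$ there is $\varphi_k\in\Q[x]$ of degree at most $D$,
non-negative on $[0,1]$, with $\varphi_k=y^k+O(y^{k+1})$ and
$\|\varphi_k\|\le e^{-f(k/N)N+o(N)}$ uniformly in $k$.

\textup{(b)} If $\Pi=\ell y^k+O(y^{k+1})$ has degree at most
$\alpha N+O(1)$ and $k/N\to\mu$, then
$|\ell|\le\|\Pi\|\,e^{f(\mu)N+o(N)}$.
\end{lemma}

\begin{proof}
The Jacobi polynomials $J_r^{k,t}(y)={}_2F_1(-r,r+k+t+1;k+1;y)$ equal $1$
at $y=0$. They are orthogonal on $[0,1]$ for the weight $y^k(1-y)^t$,
and by \cite[(4.1.1), (4.3.3)]{Sz} their squared norms are
\[
\biggl[(2r+k+t+1)\binom{r+k}k\binom{r+k+t}k\biggr]^{-1}.
\]
For (a), take $\varphi_k=y^k(J_r^{k,qN})^2$ with
$r=\lfloor(D-k)/2\rfloor$, and apply Stirling's formula and
Lemma~\ref{norms}.

For (b), let $D=\alpha N+O(1)$ bound the degree and expand $\Pi/y^k$ in
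the polynomials $J_r^{2k,2qN}$, $r\le D-k$. By the Cauchy--Schwarz
inequality,
\[
\ell^2\le N^{O(1)}\binom{D+k}{2k}\binom{D+k+2qN}{2k}
\int_0^1x^{2qN}\Pi^2\,dx.
\]
The product of the binomial coefficients is $e^{2f(\mu)N+o(N)}$.
\end{proof}

Now let $0\le\mu<\alpha$ and $S=q+\alpha$. Define $0<u<v\le1$ by
\[
\sqrt{uv}=q/S,\qquad\sqrt{(1-u)(1-v)}=\mu/S.
\]
Thus $u+v=1+(q^2-\mu^2)/S^2$ and $u\ge q^2/S^2$. Outside $[u,v]$ put
\[
\sigma(z)=\sqrt{(z-u)(z-v)}\sim z\quad(z\to\infty),\qquad
\Phi(z)=\frac{2z-u-v+2\sigma(z)}{v-u}.
\]
The Green functions of the complement of $[u,v]$, with pole at $\infty$
or at a real point $t$, are
\[
\cG(z,\infty)=\log|\Phi(z)|,\qquad
\cG(z,t)=\log\biggl|\frac{\Phi(z)\Phi(t)-1}{\Phi(z)-\Phi(t)}\biggr|.
\]
Set
\begin{equation}\label{h}
\cH(z)=S\,\cG(z,\infty)-q\,\cG(z,0)-\mu\,\cG(z,1),\qquad h(\mu)=\cH(\zeta),
\end{equation}
omitting the last term of $\cH$ if $\mu=0$. We also need
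\[
c(\mu)=\lambda(2S)-\tfrac12\bigl(\lambda(2q+\alpha+\mu)
+\lambda(2q+\alpha-\mu)+\lambda(\alpha+\mu)+\lambda(\alpha-\mu)\bigr).
\]
Since $\lambda$ is convex, $c$ is decreasing.

\begin{lemma}\label{pot}
Let $\nu$ be the measure on $[u,v]$ with density
$S\sqrt{(t-u)(v-t)}/(\pi t(1-t))$, and let $\rho=\nu+\mu\delta_1$. Then
$\rho$ has mass $\alpha$, its first moment is $(S^2-q^2+\mu^2)/(2S)$, and
\begin{equation}\label{Hrep}
\cH(z)=c(\mu)+q\log|z|+\int\log|z-t|\,d\rho(t).
\end{equation}
Moreover, $\cH\le0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Cauchy's formula gives
\[
\frac{S\sigma(z)}{z(z-1)}=\frac qz+\int\frac{d\rho(t)}{z-t},
\]
and expansion at infinity gives the mass and the first moment. The real
part of the left side is positive on $(0,u)$, zero on $(u,v)$ and
negative on $(v,1)$. So the function $q\log|z|+\int\log|z-t|\,d\rho$ is
constant on $[u,v]$ and smaller on the rest of $[0,1]$. Off $[u,v]$ it is
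harmonic apart from the same logarithmic singularities as $\cH$. Hence it
differs from $\cH$ by a constant.

Letting $z\to\infty$, we find that the constant in \eqref{Hrep} is
$S\log(4/(v-u))-q\log|\Phi(0)|-\mu\log\Phi(1)$. With
$(A_1,\dots,A_4)=(2q+\alpha+\mu,\,2q+\alpha-\mu,\,\alpha+\mu,\,\alpha-\mu)$
we have
\[
(v-u)^2=\frac{A_1A_2A_3A_4}{S^4},\qquad
\Phi(0)^2=\frac{A_1A_2}{A_3A_4},\qquad
\Phi(1)^2=\frac{A_1A_3}{A_2A_4},
\]
so the constant is $c(\mu)$.
\end{proof}

Thus
\begin{equation}\label{hh}
h(\mu)=c(\mu)+\int\log|\zeta-t|\,d\rho(t).
\end{equation}
Define in the same way $h^*(\mu)=c(\mu)+\int\log t\,d\rho(t)$, and put
$m=2\lceil\mu N/2\rceil$.

\begin{lemma}\label{green}
\textup{(a)} If $\Pi$ has degree at most $\alpha N+O(1)$ and vanishes at
$1$ to order at least $\mu N$, then
$|\Pi(\zeta)|\le\|\Pi\|\,e^{h(\mu)N+O(1)}$.

\textup{(b)} Let $\eta=0$, or let $\eta=1/\sqrt2$ and
$h(\mu)\le h^*(\mu)$. For large $n$ there is $U\in\R[x]$ of degree at
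most $\alpha N/2-1$ such that
\[
y^{m/2}\mid U,\qquad U\equiv1\pmod F,\qquad U(0)=\eta,\qquad
\|U^2\|\le e^{-h(\mu)N+o(N)}.
\]
If $\eta=0$, one can take $U\in\Q[x]$.
\end{lemma}

\begin{proof}
(a) The function $\log|z^{qN}\Pi(z)|-N\cH(z)-M\cG(z,\infty)$, with a
suitable $M=O(1)$, is subharmonic on the complement of $[u,v]$ in the
Riemann sphere. By the maximum principle it is at most $\log\|\Pi\|$.

(b) Let $r=\lfloor(\alpha-\mu)N/2\rfloor-q-1$. Cut $[u,v]$ at points
$t_1<\dots<t_r$ into intervals $\Delta_1,\dots,\Delta_{r+1}$ of equal
$\nu$-measure $1/\tau$. Then $\tau=N/2+O(1)$. Put
$V(x)=\prod_{i=1}^r(x-t_i)$.

Given $x\in[0,1]$, let $\Delta_l$ be an interval nearest to $x$. Then
$|x-t_i|\le|x-t|$ for $t\in\Delta_i$ if $i<l$, and for
$t\in\Delta_{i+1}$ if $i\ge l$. Hence
\[
\log|V(x)|\le\tau\int_{[u,v]\setminus\Delta_l}\log|x-t|\,d\nu(t)
\le\frac N2\int\log|x-t|\,d\nu(t)+O(\log N).
\]
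For the last step, split $\Delta_l$ according to whether
$|x-t|>N^{-4}$, and note that an interval of length $\delta$ has
$\nu$-measure $O(\sqrt\delta)$. By Lemma~\ref{pot}, the polynomial
$Y=y^{m/2}V$ satisfies $\|Y^2\|\le e^{-c(\mu)N+O(\log N)}$.

If $z=0$ or $z=\xi$, then $\log|z-t|$ is smooth on $[u,v]$, so
$\log|Y(z)|^2=N\int\log|z-t|\,d\rho+O(1)$. As $|\xi-t|\ge|\zeta-t|$ for
$t\in[0,1]$, we get
\[
|Y(\xi)|^2\ge e^{(h(\mu)-c(\mu))N+O(1)},\qquad
|Y(0)|^2=e^{(h^*(\mu)-c(\mu))N+O(1)}.
\]
Let $\Lambda$ be the polynomial of degree less than $q$ with
$\Lambda(\xi)=1/Y(\xi)$ for all $\xi$ and $\Lambda(0)=\eta/Y(0)$. It is
real, and Lagrange's formula gives
$\Lambda^2=O(e^{(c(\mu)-h(\mu))N})$ on $[0,1]$. So $U=Y\Lambda$ has all
the required properties.

If $\eta=0$, the linear conditions on $U$ are defined over $\Q$. The
polynomial minimizing $\int_0^1x^{qN}U^2dx$ under these conditions is
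then rational, and it satisfies the same bound by Lemma~\ref{norms}.
\end{proof}

\section{The best possible exponent}

With $f$ and $h$ given by the elementary formulas \eqref{f} and
\eqref{h}, define
\[
g(\mu)=h(\mu)-\mu\log\kappa-\max(1,\mu/2),\qquad
\Omega(q,\alpha)=\sup_{0\le\mu<\alpha}\min\{f(\mu),g(\mu)\}.
\]
The parameter $\mu$ measures the order of vanishing of $R$ at $1$. If the
order is low, the first non-zero Taylor coefficient keeps $R$ large. If
it is high, $C$ must be large. We now show that, in the ranges stated in
the introduction, there is no other obstruction.

Rounding coefficients in a triangular basis is an old device in
approximation by integer polynomials, going back to Fekete; see
\cite{Fe}. Here the basis is non-negative and we always round upwards.
Since we round in the lattice \eqref{lat}, the rounding error is not
multiplied by $d_N$.

\begin{lemma}\label{constr}
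Let $0\le\mu<\alpha$, and suppose that \textup{(A)} $\mu<1$, or
\textup{(B)} $h(\mu)\le h^*(\mu)$. For large $n$ there is an admissible
$R$ with
\[
0<I_n(R)\le\exp\bigl(-N\min\{f(\mu),f(\alpha),g(\mu)\}+o(N)\bigr).
\]
In case \textup{(A)} it has $C=d_N\kappa_m$ and $A=CH_N$.
\end{lemma}

\begin{proof}
In the two cases respectively, take
\[
\eta=0,\quad C=d_N\kappa_m;\qquad\qquad
\eta=1/\sqrt2,\quad C=2d_{\max(N,m/2)}\,d_{\lfloor\sqrt m\rfloor}\,\kappa_m,
\]
where $d_0=1$. In both cases $\log C=(h(\mu)-g(\mu))N+o(N)$. Put
$B=C(q-1)\eta^2$, so that $B=0$ or $B=Cs_1$. We claim that
\begin{equation}\label{low}
Cs_j-B\in j\Z\qquad\text{for }1\le j\le m.
\end{equation}
In case (A) this follows from \eqref{kap}, because $m\le N$ for large
$n$. In case (B), $\kappa_m(s_j-s_1)$ is an integer by \eqref{kap}, and
$j$ divides $d_{\max(N,m/2)}d_{\lfloor\sqrt m\rfloor}$ unless $j$ is a
prime exceeding $N$ and $m/2$. Such a prime does not divide $q$, so
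\eqref{frob} applies.

Take $U$ from Lemma~\ref{green}(b) and put $R^*=CKU^2$. This function is
non-negative on $[0,1]$ and $R^*(0)=B$. It has the form \eqref{I}, with
polynomial part $CG(U^2-1)/F$. Let $w^*$ be the corresponding polynomial
in \eqref{exp}; its degree is at most $D=\lceil\alpha N\rceil-2$. Since
$R^*$ vanishes to order at least $m$ at $1$, \eqref{exp} and \eqref{low}
show that $w^*$ satisfies \eqref{lat} for $j\le m$.

For $k=m,m+1,\dots,D$ in turn, choose $\theta_k\in[0,k+1)$ so that the
coefficient of $y^k$ in
\[
w=w^*+\sum_{k=m}^D\theta_k\varphi_k
\]
lies in $(k+1)\Z$. This is possible because
$\varphi_k=y^k+O(y^{k+1})$. Then $w$ satisfies \eqref{lat}. The function
\[
R=R^*+x\sum_{k=m}^D\theta_k\varphi_k=CK+B-C(q-1)+xw
\]
is non-negative on $[0,1]$, and its polynomial part has degree at most
$D+1<\alpha N$. The numbers $a_0=-C(q-1)(1-\eta^2)$ and
$A=CH_{N-1}+C(1-\eta^2)/N$ are integers. So $R$ is admissible. It is not
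identically zero, since $C\ne0$. Finally,
\[
\|FR\|=O\Bigl(C\|U^2\|+N^2\max_{m\le k\le D}\|\varphi_k\|\Bigr).
\]
The bound follows from Lemmas~\ref{norms}, \ref{jac}(a) and
\ref{green}(b), and the concavity of $f$.
\end{proof}

\begin{remark}
In case (A) the construction consists of one least squares problem over
$\Q$ and the rounding of rational numbers. It does not use the value
of $\gamma$.
\end{remark}

\begin{lemma}\label{free}
Let $0\le\mu<\alpha$. If $\alpha\le1$, then
$\min\{f(\mu),g(\mu)\}\le f(\alpha)$. If $q\ge76$ and $\alpha\le q$, then
$g(\mu)\le f(\alpha)$ and $h(\mu)\le h^*(\mu)$.
\end{lemma}

\begin{proof}
Let $\alpha\le1$ and $s=q/\alpha\ge2$. By homogeneity, the quantities
\[
\frac{f(\alpha/2)-f(\alpha)}\alpha,\qquad
\frac{c(\alpha/2)-f(\alpha)}\alpha
\]
depend only on $s$. Their derivatives
\[
\log\frac{s(s+3/4)}{(s+1/4)(s+1)},\qquad
\log\frac{4s(s+1)}{(2s+1/2)(2s+3/2)}
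\]
are negative. For $q=2$, $\alpha=1$ we have
\begin{equation}\label{num}
f(\tfrac12)=1.7812\ldots,\qquad f(1)=1.9095\ldots,\qquad
c(\tfrac12)=2.5475\ldots.
\end{equation}
Hence $f(\alpha/2)<f(\alpha)$ and $c(\alpha/2)<f(\alpha)+0.64\alpha$ for
all $s\ge2$. By concavity, $f(\mu)<f(\alpha)$ for $\mu\le\alpha/2$.

Next, $|1-\zeta|\le\kappa$: this is checked directly for $q\le5$, and
$|1-\zeta|\le1$ for $q\ge6$. So for $\mu\ge\alpha/2$, \eqref{hh} gives
\[
g(\mu)\le c(\mu)+(\alpha-\mu)\log2-1<f(\alpha)+0.99\alpha-1<f(\alpha).
\]

Now let $q\ge76$ and $\alpha\le q$. By Lemma~\ref{pot}, $\rho/\alpha$ is
a probability measure on $[1/4,1]$ with mean at least
$1-\alpha/(2S)\ge3/4$. Also $|\zeta-t|\le1-t+2\pi/q<1-t+1/12$. Jensen's
inequality gives
\[
h(\mu)\le c(\mu)-\alpha\log3.
\]
On $[1/4,1]$ we have $\log t\ge-\frac43(1-t)\log4$, so
$h^*(\mu)\ge c(\mu)-\frac\alpha3\log4\ge h(\mu)$. Lastly,
\[
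c(\mu)-f(\alpha)\le b(2S,\alpha)-b(S,\alpha)
=\int_0^\alpha\log\frac{2q+\alpha+t}{q+t}\,dt\le\alpha\log3,
\]
whence $g(\mu)<h(\mu)\le f(\alpha)$.
\end{proof}

\begin{theorem}[Optimal Linear Forms]\label{main}
For all $q\ge2$ and $\alpha>0$,
\[
E_n(q,\alpha)\ge e^{-\Omega(q,\alpha)q^n-o(q^n)}.
\]
If $\alpha\le1$, or if $q\ge76$ and $\alpha\le q$, then this bound is
sharp:
\[
\lim_{n\to\infty}\frac{\log E_n(q,\alpha)}{q^n}=-\Omega(q,\alpha).
\]
\end{theorem}

\begin{proof}
Take admissible integrands $R_n$ along any sequence of indices $n$. Put
$\Pi=FR_n\in\Z[x]$, and let $k$ be its order of vanishing at $1$. Passing
to a subsequence, we may assume that $k/N\to\mu_0\in[0,\alpha]$. By
positivity and Lemma~\ref{norms}, $I_n(R_n)\ge N^{-O(1)}\|\Pi\|$.

The coefficient of $y^k$ in $\Pi$ is a non-zero integer, so
Lemma~\ref{jac}(b) gives $\|\Pi\|\ge e^{-f(\mu_0)N-o(N)}$. Now let
$0\le\mu<\mu_0$, or $\mu=0$ if $\mu_0=0$. Since
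$\Pi(\zeta)=Cq/(1-\zeta)$, Lemmas~\ref{green}(a) and~\ref{Cbig} give
\[
\|\Pi\|\ge|C|\,e^{-h(\mu)N-O(1)}\ge e^{-g(\mu)N-o(N)}.
\]
Along the subsequence, therefore,
\[
\limsup\frac{-\log I_n(R_n)}N\le\min\{f(\mu_0),g(\mu)\}
\le\Omega(q,\alpha)+|f(\mu_0)-f(\mu)|.
\]
Letting $\mu\to\mu_0$ proves the first assertion.

In the two stated ranges, Lemma~\ref{constr} applies to every
$\mu\in[0,\alpha)$: by (A) in the first, and by (B) and Lemma~\ref{free}
in the second. By Lemma~\ref{free} the term $f(\alpha)$ can be dropped
from its bound. Taking the supremum over $\mu$ finishes the proof.
\end{proof}

\begin{example}
For $q=2$ and $\alpha=1$ we have $f(\frac12)=1.781\ldots$ and
$g(\frac12)=1.826\ldots$. Numerically, the two graphs cross near
$\mu=0.517$, and $\Omega(2,1)\approx1.805$. This is about twice the
exponent in \eqref{old}, with the same $2$-logarithms. In the same way
$\Omega(3,1)\approx2.03$. These approximate values are not used in the
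proofs.
\end{example}

\section{Irrationality tests in every base}

Put $\mu_2=1/2$, and $\mu_q=3/(6+2\log q)$ for $q\ge3$.

\begin{lemma}\label{unif}
Let $\alpha=1$. For every $q\ge2$, the numbers $f(\mu_q)$, $f(1)$ and
$g(\mu_q)$ exceed $3/2$, and $h(0)>3$.
\end{lemma}

\begin{proof}
First, $f(1)=b(q+1,1)\ge b(3,1)>1.9$. For $q=2$ we have $u\ge4/9$, so
\eqref{hh} and \eqref{num} give
\[
g(\tfrac12)\ge c(\tfrac12)+\tfrac12\log\tfrac{13}9-1>1.73,\qquad
h(0)\ge b(6,1)+\log\tfrac{13}9>3.
\]
The value $f(\frac12)$ is in \eqref{num}.

Let $q\ge3$ and $\mu=\mu_q$, so that $\mu<2/5$ and $(1-\mu)/2>3\mu/4$.
From $b(s+\mu,\mu)=\int_0^\mu\log(1+s/t)\,dt$ we get
\[
f(\mu)\ge\mu\,b(\tfrac74,1)+\mu\Bigl(1+\log\frac q\mu\Bigr)
>\mu(3.1+\log q)>\frac32.
\]
On $[2q,2q+2]$ we have $\lambda'\ge1+\log2q$. Also
\[
\tfrac12\bigl(\lambda(1+\mu)+\lambda(1-\mu)\bigr)
=\sum_{i\ge1}\frac{\mu^{2i}}{2i(2i-1)}\le\mu^2\log2.
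\]
Hence $c(\mu)\ge1+\log2q-\mu^2\log2$. On the support of $\rho$ we have
$t\ge9/16$, and so
\[
|\zeta-t|\ge(1+t)\sin\frac\pi q\ge\frac{25}{16}\sin\frac\pi q.
\]
As $2q\sin(\pi/q)\ge3\sqrt3$, \eqref{hh} gives $h(\mu)>3.09-\mu^2\log2$.
This estimate holds for $\mu=0$ too. Finally, comparing the factors prime
by prime shows that $\kappa^4\le24q$, whence $\mu_q\log\kappa<0.4$. Thus
$g(\mu_q)>3.09-0.12-0.4-1>3/2$.
\end{proof}

Apply case (A) of Lemma~\ref{constr} with $\alpha=1$ and $\mu=\mu_q$. For
large $n$ it produces integers $C_n=d_{q^n}\kappa_m$ and $W_{n,j}$ with
\begin{equation}\label{Ln}
I_n=C_n\gamma+L_n-C_nH_{q^n},\qquad
L_n=C_nn\log q+\sum_{j=1}^{q^n-1}W_{n,j}\ln_q\Bigl(1+\frac j{q^n}\Bigr),
\end{equation}
where $I_n$ is the corresponding integral. We write $\{\,\cdot\,\}$ for
the fractional part.

\begin{theorem}[Base $q$ Criterion and Test]\label{crit}
Let $q\ge2$ be any integer. Then $0<I_n<e^{-3q^n/2}$ for all large $n$,
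and $\gamma$ is rational if and only if $\{L_n\}=I_n$ for all large $n$.
In particular, if
\[
\{L_n\}\ge e^{-3q^n/2}
\]
for infinitely many $n$, then $\gamma$ is irrational.
\end{theorem}

\begin{proof}
The bound follows from Lemmas~\ref{constr} and~\ref{unif}. Since
$C_nH_{q^n}\in\Z$ and $0<I_n<1$, \eqref{Ln} shows that $\{L_n\}=I_n$ if
and only if $C_n\gamma\in\Z$. Every positive integer divides $C_n$ for
all large $n$.
\end{proof}

\begin{remark}
For $\alpha=1$, Theorem~\ref{main} remains true if the requirement
$a_0\in\Z$ is dropped. Indeed, the other conditions give
$2d_NR(1)\in\Z$. If $I_n(R)<e^{-3N/2}$ and $n$ is large,
Lemma~\ref{norms} then forces $R(1)=0$. So $2a_0\in\Z$, and $2R$ is
admissible.
\end{remark}

A test can be reversed once its threshold is small compared with
$C_n/C_{n+1}$. The argument is the familiar one for Cantor series. In
base $2$ it does not apply to \cite[Theorem 3]{SZ}, where this ratio is
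$(2e)^{-N+o(N)}$ and the threshold is about $0.419^N$. It does apply to
our forms.

\begin{theorem}[Two-Sided Irrationality Test]\label{conv}
For $q=2$, Euler's constant is irrational if and only if the numbers
\eqref{Ln} satisfy $\{L_n\}\ge e^{-3\cdot2^{n-1}}$ infinitely often.

More generally, let $q\ge2$ and $\beta>(q-1)(1+\frac12\log\kappa)$. Fix
a sufficiently large $\alpha$, and let $L_n$ be the logarithmic part of
the form given by Lemma~\textup{\ref{constr}(A)} with $\mu=1/2$. Then
$\gamma$ is irrational if and only if $\{L_n\}\ge e^{-\beta q^n}$
infinitely often.
\end{theorem}

\begin{proof}
Let $\mu=1/2$ and $\alpha\to\infty$. Then $f(1/2)$ and
$f(\alpha)=b(q+\alpha,q)$ tend to infinity. Moreover $u\to0$ and
$v\to1$, so $\Phi(0)\to-1$ and $\Phi(1)\to1$, while $|\Phi(\zeta)|$ tends
to a limit greater than $1$. By \eqref{h}, $g(1/2)\to\infty$. So for
large $\alpha$ we have $0<I_n<\varepsilon_n:=e^{-\beta q^n}$ for all
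large $n$. For $q=2$ and $\beta=3/2>1+\frac12\log2$, this already holds
with $\alpha=1$, by Theorem~\ref{crit}.

If $\gamma$ is rational, then $\{L_n\}=I_n<\varepsilon_n$ for large $n$,
as before. Conversely, suppose that $\{L_n\}<\varepsilon_n$ for all large
$n$. Since $C_n\gamma\equiv I_n-\{L_n\}\pmod1$, there are integers $p_n$
with $|C_n\gamma-p_n|<\varepsilon_n$. The ratio $r_n=C_{n+1}/C_n$ is an
integer, and
\[
\log r_n=(q-1)(1+\tfrac12\log\kappa)q^n+o(q^n).
\]
Hence $|p_{n+1}-r_np_n|<\varepsilon_{n+1}+r_n\varepsilon_n<1$ for large
$n$. The sequence $p_n/C_n$ is therefore eventually constant, and its
limit $\gamma$ is rational.
\end{proof}

\section{Computing Euler's constant}

For an asymptotic formula the coefficients need only be rational, and
the problem has an exact answer in all cases.

\begin{theorem}[Best Asymptotic Formula]\label{comp}
Let $q\ge2$ and $\alpha>0$. There are rational numbers $r_{n,j}$ such
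that
\[
\gamma=H_{q^n}-n\log q-\sum_{0<j<\alpha q^n}r_{n,j}
\ln_q\Bigl(1+\frac j{q^n}\Bigr)+\delta_n,\qquad
\delta_n=e^{-h(0)q^n+o(q^n)}.
\]
The exponent is optimal for the integrals \eqref{I}: every real
polynomial $a$ of degree less than $\alpha q^n$ satisfies
$I_n(|K+a|)\ge e^{-h(0)q^n-o(q^n)}$.
\end{theorem}

\begin{proof}
The polynomial $\Pi=G+Fa$ has $\Pi(\zeta)=q/(1-\zeta)$. So
Lemmas~\ref{green}(a) and~\ref{norms}, with $\mu=0$, give the lower
bound. For the formula, take $U\in\Q[x]$ from Lemma~\ref{green}(b) with
$\mu=\eta=0$, put $\delta_n=I_n(KU^2)$, and apply Lemma~\ref{form}.
\end{proof}

\begin{remark}
For $\alpha=1$, Lemma~\ref{unif} shows that $\delta_n<e^{-3q^n}$ for
large $n$, in every base. With the same $q$-logarithms,
\cite[Theorem 9]{SZ} gives the exponent $\log(2eq)/(q-1)$, which tends to
$0$ as $q$ grows. For $q=2$, formulas (28) and (27) of \cite{SZ}
correspond to $\alpha=1$ and $\alpha=2$ and have exponents $2.60\ldots$
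and $4.15\ldots$. The optimal values are $3.30\ldots$ and $5.60\ldots$.
\end{remark}

\section{Concluding remarks}

Our integrands are slightly more general than those of \cite{SZ}. The
last section of that paper looks for damping polynomials $P\in\Z[x]$ that
introduce no new constants and still give small forms, and explains why
the natural candidates fail for $q>3$. Such polynomials exist in every
base.

\begin{theorem}\label{damp}
Let $q\ge2$. For large $n$ there is $P\in\Z[x]$ of degree at most $q^n$,
non-negative on $[0,1]$ and congruent modulo $F$ to a positive integer,
such that $d_{q^n}KP$ is admissible with $\alpha=1$ and
\[
0<d_{q^n}I_n(KP)<e^{-q^n/2}.
\]
\end{theorem}

\begin{proof}
Take $\alpha=1$, $\mu=\mu_q$, $\eta=0$ and $U$ as in
Lemma~\ref{green}(b). Put $C=q\kappa_m$ and $Q^*=C(U^2-1)/F$. Partial
fractions give
\[
\frac1F=-\frac1q\sum_{j\ge0}y^j\sum_\xi\xi(1-\xi)^{-j}.
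\]
Since $Q^*\equiv-C/F\pmod{y^m}$, the coefficients of $y^0,\dots,y^{m-1}$
in $Q^*$ are integers by \eqref{kap}. With $D=N-q+1$, choose
$\theta_k\in[0,1)$ successively so that
$Q=Q^*+\sum_{k=m}^D\theta_k\varphi_k$ lies in $\Z[y]$. Then
\[
P=C+FQ=CU^2+F\sum_{k=m}^D\theta_k\varphi_k
\]
is non-negative on $[0,1]$ and has degree at most $N$. We have
$KP=CK+GQ$, with $\deg GQ<N$ and $G(0)=q-1$, so $d_NKP$ is admissible.
As in Lemma~\ref{constr},
\[
I_n(KP)\le\exp\bigl(-N\min\{f(\mu),f(1),g(\mu)+1\}+o(N)\bigr).
\]
The minimum exceeds $3/2$ by Lemma~\ref{unif}.
\end{proof}

Outside the two ranges of Theorem~\ref{main} we have in general only the
lower bound of that theorem and the upper bound of Lemma~\ref{constr}.
When $f(\alpha)<\Omega(q,\alpha)$, the rounding error in the highest
coefficients dominates. The question then resembles the integer Chebyshev
problem, in which integrality of Taylor coefficients is also the standard
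source of lower bounds (see \cite{Pk}), and we have not determined the
exponent there.

The irrationality of $\gamma$ remains open. By Theorem~\ref{conv} it is
equivalent to a lower bound, infinitely often, for the fractional parts
of the numbers \eqref{Ln} with $q=2$. We do not know how to prove such a
bound.

\end{document}
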